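\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\newcommand{\smin}{s_{\min}}
\newcommand{\smax}{s_{\max}}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}
\title{A Short Proof of the Converse for Consecutive Complete--$S$
Pliable Index Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the consecutive complete--$S$ Pliable Index CODing
problem, or PICOD$(t)$. There are $m$ messages, each set of between $\smin$
and $\smax$ messages is known to some user, and each user must learn $t$ new
messages, no matter which. Liu and Tuninetti proved that the shortest code,
linear or not, has length $\min\{\smax+t,m-\smin\}$. Their converse settles a
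critical case through an inductive lemma on set intersections and then reaches
the other cases by a series of reductions.

We give a direct proof for all parameters at once. It counts, with alternating
signs, the message sets from which everything can be decoded. Averaged over
users, this count is a polynomial of low degree, and one evaluation shows that
the polynomial is not zero. The critical case, the reductions and the
intersection lemma are not needed.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
In index coding~\cite{BBJK}, a server broadcasts to users who already hold some
of its messages and who each ask for specific others. In the pliable
variant~\cite{BF}, a user accepts any $t$ messages that it lacks. This freedom
shortens codes. It also makes converses harder, because a lower bound has to
survive every possible assignment of messages to users.

The consecutive complete--$S$ problem is the basic test case. It describes a
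server that knows only a lower and an upper bound on how much side information
a user holds. The better of two obvious codes is optimal for it, and our aim is
a short explanation of this fact.

\subsection{Past Work on PICOD}
Brahma and Fragouli~\cite{BF} achieved the length $\min\{\smax+t,m-\smin\}$ and
gave a converse for linear codes. The converse for arbitrary codes is the main
theorem of Liu and Tuninetti~\cite[Theorem~2]{LT}; we follow the numbering of
their 2018 preprint. Their proof has four stages.
\begin{enumerate}
\item The desired messages are modified until the Maximum Acyclic Induced
Subgraph (MAIS) bound is exactly one below the target.
\item The critical case $S=\{s\}$, $m=2s+t$ is reduced to an intersection
lemma: among any $s+1$ subsets of an $s$-set, some $r\geq1$ have exactly $r-1$
common elements. This lemma is proved by induction from a second, averaging
lemma.
\item The cases $m<2s+t$ and $m>2s+t$ are handled separately.
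\item A general interval $S$ is reduced to a singleton in three cases, one of
which adds dummy messages and users.
\end{enumerate}
Eghbal \emph{et al.}~\cite{EVOS} extend the singleton case to grouped messages,
again by adjusting the MAIS and splitting around a critical case. Ong
\emph{et al.}~\cite{OVK,OVSK} obtain bounds for $t=1$ from decoding chains that
may skip messages. For the consecutive problem their longest-chain bound gives
$\smax-\smin+1$, which is not tight in general.

The same combinatorics appears in extremal set theory. The intersection lemma
in stage~2 is a theorem of Frankl and Katona~\cite{FK}. Frankl and
F\"uredi~\cite{FF} used it to bound the rank of an intersection-closed family
with a forbidden size; see~\cite[Lemma~28 and Theorem~29]{Kup}. That bound is
the closest earlier result outside PICOD. In different language, it is the case
$|S|=t=1$ of inequality~\eqref{eq:goal} below.

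\subsection{Contributions}
We replace all four stages by one signed count. The proof uses no induction on
the parameters, and it leaves the users and their desired messages unchanged.
The Frankl--Katona theorem, on which the arguments in both~\cite{LT}
and~\cite{Kup} rest, is neither used nor reproved. Its place is taken by the
fact that a nonzero polynomial of degree at most $y$ has at most $y$ roots.

Several tools are borrowed. Letting one user mimic another, and the resulting
restriction on set sizes (Property~P2 below), come from~\cite{LT}. Property~P1
is the MAIS bound~\cite{BBJK} in the skipped-message form of~\cite{OVK,OVSK}.
Alternating counts of generating sets go back to Rota~\cite{Rota}, and turning
an average over subsets into a one-variable polynomial is the symmetrization
method of Minsky and Papert~\cite{MP}. What we believe to be new is
Lemma~\ref{lem:count} and its use in the converse. Everything we need is proved
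below.

\subsection{Paper Organization}
Section~\ref{sec:model} fixes the model and Section~\ref{sec:results} states
the results. Section~\ref{sec:main} contains the whole converse for the
consecutive case. Section~\ref{sec:complement} treats the
complement-consecutive case, and Section~\ref{sec:conclusion} concludes.

\subsection{Notation}
We write $[a:b]$ for the set of integers from $a$ to $b$, which is empty if
$a>b$, and $[m]$ for $[1:m]$. For an integer $i\geq0$, the symbol
$\binom{z}{i}=z(z-1)\cdots(z-i+1)/i!$ is a polynomial of degree $i$ in $z$,
with $\binom{z}{0}=1$.

\section{System Model}
\label{sec:model}
A server holds independent uniform messages $W=(w_1,\dots,w_m)$ of $\kappa$
bits each. Fix $t\geq1$ and a nonempty set $S\subseteq[0:m-t]$. The
\emph{complete--$S$ PICOD$(t)$} has one user for each $A\subseteq[m]$ with
$|A|\in S$. This user knows $W_A=(w_i)_{i\in A}$, and we call it user $A$.

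A code of length $\ell$ consists of
\begin{itemize}
\item an encoder that maps $W$ to a broadcast word $x$ of $\ell\kappa$ bits;
\item for each user $A$, a desired set $D_A\subseteq[m]\setminus A$ of size
$t$, and a decoder that estimates $W_{D_A}$ from $(x,W_A)$.
\end{itemize}
The encoder and decoders are arbitrary functions. Let $P_c$ be the probability
that all users decode correctly. We call the code \emph{valid} if $P_c>1/2$,
and let $\ell^*$ be the least length of a valid code over all $\kappa$.
Remark~\ref{rem:error} shows that the other usual error criteria give the same
answer.

\section{Main Results and Discussion}
\label{sec:results}

\subsection{Achievability}
\begin{prop}[Scheme of~\cite{BF}]
\label{prop:ach}
If $S\subseteq[a:b]\subseteq[0:m-t]$, there are codes of lengths $b+t$ and
$m-a$ with $P_c=1$.
\end{prop}
\begin{IEEEproof}
For the first code, send $b+t$ messages uncoded; each user lacks at least $t$
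of them. For the second, take $2^\kappa>m$ and distinct nonzero
$\theta_1,\dots,\theta_m\in\mathbb{F}_{2^\kappa}$, and send
$\sum_i\theta_i^rw_i$ for $r\in[0:m-a-1]$. After subtracting its side
information, each user solves a Vandermonde system for its at most $m-a$
unknown messages.
\end{IEEEproof}

\subsection{Converse for Complete--$S$ PICOD$(t)$ Problems}
\begin{thm}[Consecutive case, {\cite[Theorem~2]{LT}}]
\label{thm:main}
Let $S=[\smin:\smax]$ with $0\leq\smin\leq\smax\leq m-t$. Then
\[
\ell^*=\min\{\smax+t,\;m-\smin\}.
\]
\end{thm}
The new proof is in Section~\ref{sec:main}. For completeness,
Section~\ref{sec:complement} also derives the easier companion result.

\begin{thm}[Complement-consecutive case, {\cite[Theorem~1]{LT}}]
\label{thm:complement}
Let $S=[0:m-t]\setminus[\smin:\smax]$ with $0<\smin\leq\smax<m-t$. Then
\[
\ell^*=\min\{m,\;m+t+\smin-\smax-2\}.
\]
\end{thm}

\begin{rem}
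\label{rem:error}
In both cases the proof shows that every code satisfies
$P_c\leq2^{-\kappa(\ell^*-\ell)}$, and that length $\ell^*$ is achieved with
$P_c=1$. The theorems therefore hold for zero error, for vanishing error, and
for any fixed error probability below one as $\kappa\to\infty$.
\end{rem}

\section{Signed Counting Converse: Proof of Theorem~\ref{thm:main}}
\label{sec:main}
Fix any code. We look for a small set of messages that, together with the
broadcast, reveals all the others.

\subsection{Converse Main Ingredient 1: Generating Sets}
Call $C\subseteq[m]$ \emph{closed} if $D_A\subseteq C$ for every user
$A\subseteq C$. Starting from any $K\subseteq[m]$, keep adding $D_A$ for users
$A$ contained in the current set, until nothing new can be added. This process
never leaves a closed superset of $K$, so it ends at the smallest one, which we
denote by $\cl{K}$. Call $K$ \emph{generating} if $\cl{K}=[m]$. The set $[m]$
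is generating, and so is every superset of a generating set.

The following properties hold for every $S$.
\begin{itemize}
\item[P1.] If $G$ is generating, then $P_c\leq2^{\kappa(\ell+|G|-m)}$. In
particular, a valid code has $\ell\geq m-|G|$.
\item[P2.] If $s\in S$, no closed set has size in $[s:s+t-1]$.
\item[P3.] If $A\subseteq H$ and $d\in\cl{A}$, then $H\cup\{d\}$ is generating
if and only if $H$ is.
\end{itemize}
\begin{IEEEproof}[Proof of the Properties]
P1: On the realizations of $W$ for which all users decode correctly, running
their decoders in the order of the process recovers $W$ from $(x,W_G)$. Hence
there are at most $2^{\kappa(\ell+|G|)}$ such realizations, out of
$2^{\kappa m}$. The exponent $\kappa(\ell+|G|-m)$ is an integer, so $P_c>1/2$
forces it to be nonnegative.

P2: A closed set of size at least $s$ contains a user $A$ of size $s$, and
hence the $s+t$ elements of $A\cup D_A$.

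P3: The closed set $\cl{H}$ contains $A$, so it contains $\cl{A}$ and in
particular $d$. Thus $\cl{H\cup\{d\}}=\cl{H}$.
\end{IEEEproof}

\subsection{Converse Main Ingredient 2: A Signed Count}
\begin{lemma}
\label{lem:count}
Let $V$ be the disjoint union of finite sets $G$ and $Y$, and let $s$ be an
integer with $|Y|\leq s<|G|$. Let $\mathcal{H}$ be a family of subsets of $V$,
each of size at least $|G|$, that includes every $H$ with
$G\subseteq H\subseteq V$. Then some $A\subseteq V$ of size $s$ satisfies
\[
f(A):=\sum_{H\in\mathcal{H}:\,A\subseteq H}(-1)^{|V\setminus H|}\neq0.
\]
\end{lemma}
\begin{IEEEproof}
Put $g=|G|$ and $y=|Y|$. For $H\in\mathcal{H}$ write $i=|G\setminus H|$ and
$j=|Y\setminus H|$. Since $|H|\geq g$, we have $i+j\leq y$.

For $z\in[0:y]$, form $A$ from $s-z$ elements of $G$ and $z$ elements of $Y$,
the two subsets being uniform and independent. Then $A\subseteq H$ exactly when
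the random $(g-s+z)$-set $G\setminus A$ contains $G\setminus H$ and the random
$(y-z)$-set $Y\setminus A$ contains $Y\setminus H$. The mean of $f(A)$ is
therefore
\[
p(z):=\sum_{H\in\mathcal{H}}(-1)^{i+j}\,
\frac{\binom{g-s+z}{i}}{\binom{g}{i}}\cdot
\frac{\binom{y-z}{j}}{\binom{y}{j}} .
\]
This expression is a polynomial in $z$ of degree at most $y$. Evaluate it at
the negative integer $z=s-g$. All terms with $i\geq1$ vanish. The remaining
terms come from the supersets of $G$, of which there are $\binom{y}{j}$ for
each $j$. So
\[
p(s-g)=\sum_{j=0}^{y}(-1)^j\binom{y+g-s}{j}
      =(-1)^y\binom{y+g-s-1}{y},
\]
where the sum telescopes by Pascal's rule. This value is nonzero because $g>s$.
Hence $p$ cannot vanish at all of the $y+1$ points $0,\dots,y$, and so some
$f(A)$ is nonzero.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $G$ be a generating set of minimum size. By Proposition~\ref{prop:ach}
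and~P1, it suffices to show that
\begin{equation}
\label{eq:goal}
m-|G|\geq\min\{\smax+t,\;m-\smin\}.
\end{equation}
This is clear if $|G|\leq\smin$, so assume $|G|>\smin$. Choose
$Y\subseteq[m]\setminus G$ of size $\min\{\smin,m-|G|\}$ and put $V=G\cup Y$.
Apply Lemma~\ref{lem:count} with $s=\smin$ to the family of generating sets
contained in $V$. It yields a user $A\subseteq V$ of size $\smin$ with
$f(A)\neq0$.

No element $d$ of $\cl{A}\setminus A$ lies in $V$. Otherwise, by~P3, the terms
of $f(A)$ would cancel in pairs $H$, $H\cup\{d\}$ with $d\notin H$.

By~P2, no closed set has size in $[\smin:\smax+t-1]$, so
$|\cl{A}|\geq\smax+t$. It follows that
\[
m-|V|\;\geq\;|\cl{A}\setminus A|\;\geq\;\smax+t-\smin\;>\;0 .
\]
In particular $V\neq[m]$, so $|Y|=\smin$. Substituting $|V|=|G|+\smin$ gives
$m-|G|\geq\smax+t$. This proves~\eqref{eq:goal} and the theorem.
\hfill$\blacksquare$

\begin{example}
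Let $m=4$, $S=\{1\}$ and $t=1$, and send $w_1+w_2$ and $w_3+w_4$. Take
$G=\{1,3\}$ and $Y=\{2\}$. The generating subsets of $V$ are $\{1,3\}$,
$\{2,3\}$ and $\{1,2,3\}$, and $p(z)=(z-1)/2$. Users $\{1\}$ and $\{2\}$ decode
inside $V$ and have $f=0$. The lemma finds user $\{3\}$, who has $f=-1$ and
decodes $w_4$, outside $V$.
\end{example}

\begin{rem}
In the critical case $S=\{s\}$, $m=2s+t$, inequality~\eqref{eq:goal} reads
$|G|\leq s$. Any user containing $G$ then decodes all $s+t$ messages that it
lacks. This recovers the special user of~\cite[Proposition~6]{LT}.
\end{rem}

\begin{rem}
\label{rem:gaps}
Consecutiveness was used only to ensure that the intervals in~P2 cover
$[\smin:\smax+t-1]$. The same proof therefore gives
$\ell^*=\min\{\max S+t,\,m-\min S\}$ whenever successive elements of $S$ differ
by at most $t$.
\end{rem}

\section{Complement-Consecutive Case: Proof of Theorem~\ref{thm:complement}}
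\label{sec:complement}
This case needs only the first ingredient. The argument is the layer counting
of~\cite{LT}, phrased with skipped messages as in~\cite{OVK}.

By~P2, every closed set other than $[m]$ has size in $[\smin+t-1:\smax]$. Start
with $G=\emptyset$ and, while $\cl{G}\neq[m]$, add to $G$ an element outside
$\cl{G}$. Each addition takes place at a different value of $|\cl{G}|$ in that
interval. The final generating set thus has
$|G|\leq\max\{0,\smax-\smin-t+2\}$, and~P1 gives the converse.

For achievability, either send all $m$ messages, or apply
Proposition~\ref{prop:ach} to the two intervals of $S$ separately, for a total
length of $(\smin-1+t)+(m-\smax-1)$. \hfill$\blacksquare$

\section{Conclusion and Future Work}
\label{sec:conclusion}
The converse for the consecutive complete--$S$ PICOD$(t)$ comes down to two
observations. A user who decodes a new message inside $V$ has signed count
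zero, and a degree argument shows that not every user has signed count zero.
Two questions are left open here.
\begin{itemize}
\item For sets $S$ with larger gaps than in Remark~\ref{rem:gaps}, Property~P2
forbids several separate intervals of sizes. Can the signed count exploit them
jointly?
\item Does the method extend to the group complete problems that remain
unsolved in~\cite{EVOS}?
\end{itemize}

\end{document}
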